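\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{algo}{Algorithm}{\bfseries}{\rmfamily}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{Faster work function computation\\ for the $k$-server problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The work function algorithm (WFA) attains the optimal deterministic
competitive ratio $k$ for the $k$-server problem.
We study the cost of running it.
On a general metric with $n$ points, known implementations
either tabulate all $\binom nk$ configurations,
or keep the request history and slow down as it grows.
For integer distances up to $\Delta$, we give a randomised algorithm that,
with high probability, makes exactly the moves of WFA,
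using $\tilde O(kn\Delta)$ arithmetic operations per request.
This is polynomial on every unweighted graph.
On a circle with arbitrary real distances, we give a deterministic algorithm
using $O(kn^2)$ operations per request.
We also find the exact offline optimum of a request sequence
given by a straight-line program, in randomised time
polynomial in $n$, $\Delta$ and the length of the program.
\end{abstract}

\section{Introduction}

The $k$-server problem is a central model of online computation.
There are $k$ servers in a metric space.
Requests arrive one at a time, a server must be moved to each,
and the aim is to keep the total movement small.
No deterministic algorithm has competitive ratio below $k$ \cite{MMS}.
Koutsoupias and Papadimitriou \cite{KP} proved
that the work function algorithm (WFA) has ratio at most $2k-1$.
Recently, Coester, Koutsoupias and Zbysi\'nski \cite{CKZ}
proved that its ratio is $k$.

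It has remained open whether WFA can be run efficiently.
In all known implementations for general metrics,
the time and memory spent on a request are either exponential in $k$,
or grow polynomially with the number of earlier requests;
see the discussions in \cite{RS,CC,Huang}.
Algorithms that are fast on general metrics come with different guarantees.
Harmonic has a ratio polynomial in $k$ \cite{Huang},
and the polylogarithmic ratios of \cite{CC,OAI}
hold against an oblivious adversary.

We obtain three results on an $n$-point metric.
First, for integer distances up to $\Delta$,
we simulate WFA exactly with $\tilde O(kn\Delta)$ operations
in a finite field per request, storing $O(kn\Delta)$ field elements.
For $m$ requests and error probability $\delta$,
a field element needs only $O(\log(km/\delta))$ bits.
The requests may depend on the moves of the algorithm,
and a variant handles infinite sequences.
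Second, on a circle with arbitrary real distances,
we simulate WFA deterministically with $O(kn^2)$ operations per request,
storing $O(kn)$ numbers.
To our knowledge, these are the first algorithms with ratio exactly $k$
and polynomial time per request on unweighted graphs and on circles,
respectively.
Third, we compute the offline optimum of a compressed request sequence,
which may be exponentially longer than its description.

The first result uses the determinantal representation
of work functions from \cite{CKZ},
whose entries encode the whole request history.
Our main observation is that, in a suitable basis,
all but $2\Delta+1$ terms of each entry can be discarded after every request,
and that this causes no error at any later time.
The resulting algorithm is randomised,
and its cost is polynomial in $\Delta$ rather than in $\log\Delta$.
We remove these two restrictions only on the circle.

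\section{Servers and work functions}
\label{s-servers}

Let $d$ be a metric on the points $1,\ldots,n$, and let $1\le k<n$.
We allow distinct points to be at distance zero,
so that servers starting at the same place can be given distinct labels.
A \emph{configuration} is a set of $k$ points.
We write $X-x+y$ for $(X\setminus\{x\})\cup\{y\}$.
The distance $D(X,Y)$ between two configurations
is the least cost of a bijection between them.
By the triangle inequality, some optimal bijection fixes $X\cap Y$ pointwise.
A function $f$ on configurations is \emph{Lipschitz},
if $f(X)\le f(Y)+D(X,Y)$ for all $X,Y$.

\begin{definition}
Given an initial configuration $C_0$ and requests $r_1,r_2,\ldots$,
the \emph{work functions} are
\begin{gather*}
w_0(X)=D(C_0,X)\qquad
w_t(X)=\min_{Z\ni r_t}\bigl(w_{t-1}(Z)+D(Z,X)\bigr)
\end{gather*}
The \emph{offline optimum} after $t$ requests is $\OPT=\min_X w_t(X)$.
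\end{definition}

Call a point $x\in X$ \emph{admissible} at time $t$,
if $r_t\notin X\setminus\{x\}$.
If $r_t\in X$, then $r_t$ is the only admissible point;
otherwise, all points of $X$ are admissible.
The following facts are standard; see e.g.\ \cite{KP}.

\begin{lemma}
\label{lm-rec}
Every $w_t$ is Lipschitz. For $t\ge1$ and $r=r_t$, we have
\begin{gather}
\label{eq-rec}
w_t(X)=\min_{x\text{ admissible}}\bigl(w_{t-1}(X-x+r)+d(r,x)\bigr)
\end{gather}
\end{lemma}
\begin{proof}
The first claim follows from the triangle inequality for $D$.
Taking $Z=X-x+r$ in the definition gives ``$\le$'' in \eqref{eq-rec}.
If $r\in X$, then ``$\ge$'' holds because $w_{t-1}$ is Lipschitz.
Otherwise, take an optimal $Z$, and let $x$ be the image of $r$
under an optimal bijection from $Z$ to $X$.
Then $D(Z,X-x+r)\le D(Z,X)-d(r,x)$,
and the Lipschitz property of $w_{t-1}$ again gives ``$\ge$''.
\qed
\end{proof}

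A point attaining the minimum in \eqref{eq-rec}
will be called \emph{tight} for $X$ at time $t$.

\begin{definition}
The \emph{work function algorithm} answers request $r_t$
by moving to a configuration $C_t\ni r_t$
that minimises $w_t(C_t)+D(C_{t-1},C_t)$.
\end{definition}

By Lemma~\ref{lm-rec}, this minimum equals $w_t(C_{t-1})$,
and is attained at $C_{t-1}-x+r_t$ for every point $x$ tight for $C_{t-1}$.
We number the servers $1,\ldots,k$.
Except on the circle, we break ties by selecting
the lowest-numbered server that stands on a tight point.

\begin{theorem}[\cite{CKZ}]
\label{th-ckz}
For every metric and initial configuration, there is a constant $\beta$
such that the cost of WFA on every finite request sequence
is at most $k\cdot\OPT+\beta$.
\end{theorem}

\begin{definition}
In the \emph{WFA simulation problem}, we are given $d$ and $C_0$,
and must output each $C_t$ before receiving $r_{t+1}$.
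\end{definition}

A solution inherits both the ratio and the additive constant
of Theorem~\ref{th-ckz}.
Applying \eqref{eq-rec} directly takes
$O\bigl(k\binom nk\bigr)$ operations per request.
Alternatively, a work function value is the cost of an optimal flow
in a network with nodes for all past requests \cite{CKPV}.
Raghvendra and Sowle \cite{RS} update such a solution incrementally,
in time per request quadratic in $t+k$.
On the uniform metric, work functions have
a short combinatorial description \cite{KP2}.
On lines and trees, ratio $k$ is attained
by simple algorithms that avoid work functions \cite{CKPV,CL}.

We also consider request sequences given
by a \emph{straight-line program (SLP)} of length $\bar m$.
This is a list of sequences $\sigma_1,\ldots,\sigma_{\bar m}$,
each specified as a single request or as a concatenation of two earlier ones.

\begin{definition}
In the \emph{compressed offline problem},
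we are given $d$, $C_0$ and an SLP,
and must find the offline optimum of $\sigma_{\bar m}$.
\end{definition}

Here the table has exponential size in $k$,
and the flow network may have exponential size in $\bar m$.

Except on the circle, we assume that all distances
are integers between $0$ and $\Delta$, where $\Delta\ge1$.
For the shortest-path metric of an unweighted graph, $\Delta<n$.
We count operations in a finite field $\F$ of $q$ elements,
including the drawing of a uniformly random element.
Multiplying two polynomials of degree $O(h)$,
or inverting a power series to $O(h)$ terms,
takes $\tilde O(h)$ operations \cite{GG};
the tilde hides a polylogarithmic factor.
We use the Schwartz--Zippel lemma \cite{Schwartz,Zippel}:
a nonzero polynomial of total degree $h$ vanishes
at a uniformly random point with probability at most $h/q$.

\section{Work functions as determinants}
\label{s-det}

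Orders of determinants are the basic example of a valuated matroid \cite{DW}.
The representation of a work function by determinants,
and its update by a change of basis and a row replacement,
are due to \cite{CKZ}.
We need a version that tolerates accidental cancellation of terms,
and so we give the proofs.

We work with formal Laurent series over $\F$ in a variable $z$.
The \emph{order} $\ord a$ of a series $a$ is its least exponent,
with $\ord0=\infty$.
For a $k\times n$ matrix $A$, let $A[X]$ be the determinant
of the columns in $X$, taken in increasing order.
We say that $A$ \emph{dominates} an integer function $f$,
if $\ord A[X]\ge f(X)$ for every configuration $X$.
The coefficient of $z^{f(X)}$ in $A[X]$ is then
the \emph{leading coefficient} $\ell_A(X)$. It may be zero.

\begin{definition}
Let $c_1,\ldots,c_k$ be the positions of the servers of WFA at time $t$,
and let $u_t(X)=w_t(X)-w_t(C_t)$.
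A \emph{state for time $t$} is a $k\times n$ matrix that dominates $u_t$,
and whose column $c_i$ is the $i$-th unit vector for every $i$.
\end{definition}

In a state $A$ for time $t$, we have
\begin{gather}
\label{eq-entry}
A(i,x)=\pm A[C_t-c_i+x]\qquad\text{for } x\notin C_t
\end{gather}

\begin{lemma}
\label{lm-init}
Let $A$ have the unit vectors in columns $c_1,\ldots,c_k$ of $C_0$,
and let $A(i,x)=g_{0,i,x}z^{d(c_i,x)}$ for $x\notin C_0$,
where $g_{0,i,x}\in\F$.
Then $A$ is a state for time $0$.
Each $\ell_A(X)$ is the value of a nonzero polynomial $L_0(X)$
of degree at most $k$ in the coefficients $g_{0,i,x}$.
\end{lemma}
\begin{proof}
The terms of $A[X]$ correspond to the bijections
from $C_0\setminus X$ to $X\setminus C_0$.
The exponent of $z$ in a term is the cost of its bijection,
so the least exponent is $D(C_0,X)=u_0(X)$.
Distinct bijections give distinct monomials in the $g_{0,i,x}$.
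\qed
\end{proof}

Let $\pos(x,X)$ denote the rank of $x$ in the set $X$.

\begin{lemma}
\label{lm-step}
Let $A$ be a state for time $t-1$, with server positions $c_1,\ldots,c_k$.
Let $r=r_t$, and suppose that $\ell_A(C_t)\ne0$.
Then WFA selects the least $i$ that minimises $\ord A(i,r)+d(c_i,r)$,
and the entry $p=A(i,r)$ is nonzero.

Let $v(x)=g_{t,x}z^{d(r,x)}$, where $g_{t,x}\in\F$ and $g_{t,r}=1$.
Obtain $A'$ from $A$ in three steps:
\begin{enumerate}
\item for every $j\ne i$, subtract $A(j,r)/p$ times row $i$ from row $j$;
\item replace row $i$ by $v$;
\item for every $j\ne i$, subtract $v(c_j)$ times row $j$ from row $i$.
\end{enumerate}
Then $A'$ is a state for time $t$.
For some $\kappa\ne0$ independent of $X$, we have
\begin{gather}
\label{eq-lead}
\ell_{A'}(X)=\kappa\sum_{x\text{ tight for }X}
\varepsilon(X,x,r)\,g_{t,x}\,\ell_A(X-x+r)
\end{gather}
where $\varepsilon(X,x,r)=(-1)^{\pos(x,X)+\pos(r,X-x+r)}$.
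\end{lemma}
\begin{proof}
If $r\in C_{t-1}$, then column $r$ is a unit vector,
so $i$ is the server on $r$, and $p=1$.
Otherwise, \eqref{eq-entry} gives
$\ord A(j,r)\ge u_{t-1}(C_{t-1}-c_j+r)$ for every $j$.
Since $\ell_A(C_t)\ne0$, equality holds for the server selected by WFA.
Overestimating the other values does not change the least minimiser,
which proves the first claim.
In both cases, since $w_{t-1}(C_t)=w_t(C_t)$,
\begin{gather}
\label{eq-pivot}
\ord p=u_{t-1}(C_t)=w_t(C_t)-w_{t-1}(C_{t-1})
\end{gather}

After step 1, column $r$ is $p$ times the $i$-th unit vector,
and the columns $c_j$ with $j\ne i$ are unchanged.
After steps 2 and 3, row $i$ has $1$ in column $r$ and $0$ in those columns.
Thus $A'$ has the required unit columns.

Steps 1 and 3 preserve all maximal minors.
Let $B$ consist of the rows other than $i$ after step 1,
and let $Y$ be a set of $k-1$ points.
If $r\in Y$, then $B[Y]=0$.
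Otherwise, $A[Y+r]=(-1)^{i+\pos(r,Y+r)}\,p\,B[Y]$.
Expansion along row $i$ after step 2 therefore gives
\begin{gather*}
A'[X]=p^{-1}\sum_{x\text{ admissible}}
\varepsilon(X,x,r)\,g_{t,x}\,z^{d(r,x)}A[X-x+r]
\end{gather*}
By \eqref{eq-pivot}, the contribution of $x$ has order at least
\begin{gather*}
d(r,x)+w_{t-1}(X-x+r)-w_t(C_t)
\end{gather*}
By Lemma~\ref{lm-rec}, this bound equals $u_t(X)$ if $x$ is tight,
and is greater otherwise.
Hence $A'$ dominates $u_t$, and \eqref{eq-lead} holds
with $\kappa$ the inverse of the lowest coefficient of $p$.
\qed
\end{proof}

\section{Algorithmic techniques}

\subsection{Truncation}

The entries produced by Lemma~\ref{lm-step} are infinite series.
Cutting them off looks unsafe,
since every later request involves a division and subtractions,
and could lose more precision.
The next lemma shows that the Lipschitz property prevents any such loss.

The \emph{truncation} of a state for time $t$ is obtained
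by deleting from each entry $A(i,x)$, $x\notin C_t$,
all terms with exponent greater than $d(c_i,x)$.

\begin{lemma}
\label{lm-trunc}
The truncation of a state for time $t$ is a state for time $t$,
with the same leading coefficients.
All exponents in its entries lie between $-\Delta$ and $\Delta$.
\end{lemma}
\begin{proof}
We truncate one entry at a time; the unit columns are never touched.
Truncating $A(i,x)$ adds to it a series $a$ with $\ord a>d(c_i,x)$.
As column $c_i$ is the $i$-th unit vector,
this is the same as adding $a$ times column $c_i$ to column $x$.
The minor $A[X]$ can only change if $x\in X$ and $c_i\notin X$.
In that case, it changes by $\pm a\,A[X-x+c_i]$,
whose order is strictly greater than
\begin{gather*}
d(c_i,x)+u_t(X-x+c_i)\ge u_t(X)
\end{gather*}
So the matrix still dominates $u_t$, and no leading coefficient has changed.
Finally, \eqref{eq-entry} gives
$\ord A(i,x)\ge u_t(C_t-c_i+x)\ge u_t(C_t)-d(c_i,x)\ge-\Delta$.
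\qed
\end{proof}

\subsection{Random coefficients}

Substituting random values for generic coefficients is a standard device.
In particular, Kratsch and Wahlstr\"om \cite{KW} use it
to encode the disjoint paths of a large unweighted network in a small matrix.
In our setting a small field suffices, because Lemma~\ref{lm-step}
needs only one leading coefficient to be nonzero.

Fix a request sequence. This fixes all $C_t$ and all tight points.
Regard the coefficients $g_{0,i,x}$ and $g_{t,x}$, $x\ne r_t$, as variables.
Starting from the polynomials $L_0(X)$ of Lemma~\ref{lm-init}, define
\begin{gather*}
L_t(X)=\sum_{x\text{ tight for }X}
\varepsilon(X,x,r_t)\,g_{t,x}\,L_{t-1}(X-x+r_t)
\end{gather*}

\begin{lemma}
\label{lm-random}
Let the variables receive independent random values.
\begin{itemize}
\item[(a)] If all are uniform in $\F$, then with probability
at least $1-m(m+k)/q$ we have $L_{t-1}(C_t)\ne0$ for all $1\le t\le m$.
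\item[(b)] Let $\F_0\subseteq\F_1\subseteq\cdots$ be finite fields
with $|\F_t|\ge kn^k(t+2)^2/\delta$.
If the variables of time $t$ are uniform in $\F_t$,
then with probability at least $1-\delta$
we have $L_t(X)\ne0$ for all $t$ and $X$.
\end{itemize}
\end{lemma}
\begin{proof}
If $r_t\in X$, then $L_t(X)=L_{t-1}(X)$.
Otherwise, the sum defining $L_t(X)$ is nonempty,
and each summand has its own new variable.
By induction, $L_t(X)$ is a nonzero polynomial of degree at most $k+t$.
The Schwartz--Zippel lemma and a union bound give (a).

For (b), some $L_0(X)$ vanishes with probability at most $kn^k/|\F_0|$.
Fix the values drawn before time $t$, and suppose no $L_{t-1}(X)$ vanishes.
Then each $L_t(X)$ is a nonzero constant,
or a nonzero linear form in the new variables.
One of them vanishes with probability at most $n^k/|\F_t|$.
The total is at most $\delta\sum_{t\ge0}(t+2)^{-2}<\delta$.
\qed
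\end{proof}

\subsection{Work functions on a circle}

A \emph{circle metric} is the shortest-path metric of the cycle $1,\ldots,n$
with nonnegative real edge lengths. Line metrics are a special case.
Here the coefficients can be chosen so that no cancellation occurs,
and the algorithm will not need the matrix at all.

Let $x_1,x_2,x_3,x_4$ be distinct points in cyclic order.
Let $S$ be a set of $k-2$ other points, and write $S_{ab}=S+x_a+x_b$.
A real function $f$ on configurations is a \emph{Pl\"ucker function},
if for all such choices
\begin{gather}
\label{eq-plucker}
f(S_{13})+f(S_{24})=
\min\bigl(f(S_{12})+f(S_{34}),\;f(S_{14})+f(S_{23})\bigr)
\end{gather}
The condition is preserved by a cyclic shift of $x_1,\ldots,x_4$,
and by adding a constant to $f$.
Such functions are studied in \cite{SW,DKK}.
The column operations in the next proof
are the usual ones from the theory of total positivity \cite{Postnikov}.

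\begin{lemma}
\label{lm-plucker}
On a circle metric, every work function is a Pl\"ucker function.
\end{lemma}
\begin{proof}
In this proof, matrix entries are finite sums of powers of $z$
with real exponents and real coefficients.
Call a function $f$, possibly with infinite values, \emph{positive},
if there is a matrix $A$ such that every $A[X]$
has only nonnegative coefficients, and $\ord A[X]=f(X)$.
For $x_1<x_2<x_3<x_4$, every matrix satisfies the identity
\begin{gather*}
A[S_{13}]\,A[S_{24}]=A[S_{12}]\,A[S_{34}]+A[S_{14}]\,A[S_{23}]
\end{gather*}
When all coefficients are nonnegative, nothing cancels on the right,
and taking orders gives \eqref{eq-plucker}.
It remains to show that every $w_t$ is positive.

Let $x,y$ be adjacent on the cycle.
\emph{Relaxing} $f$ from $x$ to $y$ replaces $f(X)$ by
$\min\bigl(f(X),f(X-y+x)+d(x,y)\bigr)$ whenever $y\in X$ and $x\notin X$.
This preserves positivity.
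Indeed, add $z^{d(x,y)}$ times column $x$ to column $y$,
with an extra factor $(-1)^{k-1}$ if $\{x,y\}=\{1,n\}$.
The minor of each such $X$ increases by $z^{d(x,y)}A[X-y+x]$,
and the other minors do not change.

Any configuration $Z$ can be turned into any other $X$, at total cost $D(Z,X)$,
by steps that each move a server to an unoccupied adjacent point.
To see this, take an optimal bijection fixing $Z\cap X$,
and treat its remaining pairs $(x,y)$ in turn.
On a shortest path from $x$ to $y$, move the last server to $y$,
then the preceding server to the point just vacated, and so on.
This replaces $x$ by $y$ at cost $d(x,y)$.

Now let $f$ be positive, and put $\bar f(X)=\min_Z\bigl(f(Z)+D(Z,X)\bigr)$.
For every pair $Z,X$ in turn, relax along the steps just described.
The result is at most $\bar f$.
It is also at least $\bar f$, since $\bar f\le f$ and $\bar f$ is Lipschitz.
Hence $\bar f$ is positive.

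The function $f$ equal to $0$ at $C_0$ and $\infty$ elsewhere is positive,
as shown by a matrix of unit and zero columns. So $w_0=\bar f$ is positive.
Given a matrix for $w_{t-1}$,
multiply its column $r_t$ by $z^{-H}$ and its first row by $z^H$.
The resulting positive function $f$ equals $w_{t-1}$
on configurations containing $r_t$, and $w_{t-1}+H$ on the others.
For large $H$, we have $\bar f=w_t$.
\qed
\end{proof}

For $0\le i\le k$ and $0\le j\le n-k$, with points taken modulo $n$, put
\begin{gather*}
X(s,i,j)=\{s+1,\ldots,s+i\}\cup\{s+i+j+1,\ldots,s+k+j\}
\end{gather*}
The \emph{$s$-table} of $f$ consists of the $O(kn)$ values
$f_s(i,j)=f(X(s,i,j))$.
It is known that such a table determines a Pl\"ucker function \cite{SW,DKK}.
We use this fact in the following form.

\begin{lemma}
\label{lm-table}
Given the $s$-table of a Pl\"ucker function $f$, one can compute
its $(s+1)$-table in $O(kn)$ operations,
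and any value $f(X)$ in $O(kn^2)$ operations, storing $O(kn)$ numbers.
Only additions, subtractions and comparisons are used.
\end{lemma}
\begin{proof}
If $i\in\{0,k\}$ or $j\in\{0,n-k\}$,
then $X(s,i,j)$ is an arc of $k$ consecutive points.
For every $s$, all $n$ arcs occur in this way.
These entries can therefore be copied from one table to the next.
For any other $i,j$, apply \eqref{eq-plucker} with
\begin{gather*}
(x_1,x_2,x_3,x_4)=(s+1,\;s+i+1,\;s+i+j+1,\;s+k+j+1)
\end{gather*}
and $S=X(s,i,j)\setminus\{x_1,x_3\}$. It reads
\begin{align*}
f_s(i,j)+f_{s+1}(i,j)=\min\bigl(&f_s(i+1,j)+f_{s+1}(i-1,j),\\
&f_s(i,j+1)+f_{s+1}(i,j-1)\bigr)
\end{align*}
This yields the entries $f_{s+1}(i,j)$ in order of increasing $i+j$.

To evaluate $f(X)$, we remove the point $y=s+1$ from the cycle.
If $y\in X$, we pass to the function $Y\mapsto f(Y+y)$
on $(k-1)$-subsets of the other points.
Its table starting at $s+2$ is $f_s(i+1,j)$, for $0\le i\le k-1$.
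If $y\notin X$, we pass to the restriction of $f$
to $k$-subsets of the other points.
Its table starting at $s+2$ is $f_{s+1}(i,j)$, for $0\le j\le n-k-1$.
In both cases, the new function inherits \eqref{eq-plucker}.
After fewer than $n$ removals, only one set is left in the domain,
and its value is $f(X)$.
\qed
\end{proof}

\begin{lemma}
\label{lm-near}
On a circle metric, let $r_t\notin X$.
Consider the first point of $X$ in each direction from $r_t$.
At least one of them is tight for $X$.
\end{lemma}
\begin{proof}
Write $r=r_t$. Let $x$ be tight,
and let $y$ be the first point of $X$ on a shortest path from $r$ to $x$.
Then $d(r,x)=d(r,y)+d(y,x)$, and
$w_{t-1}(X-y+r)\le w_{t-1}(X-x+r)+d(x,y)$.
So $y$ is tight as well.
\qed
\end{proof}

\subsection{Cost matrix multiplication}

A sequence in an SLP can be entered in any configuration.
We therefore describe it by a \emph{cost matrix},
with rows and columns indexed by configurations.
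For a request $r$ and sequences $\sigma,\tau$, define
\begin{gather*}
W_r(X,Y)=\min_{Z\ni r}\bigl(D(X,Z)+D(Z,Y)\bigr)\qquad
W_{\sigma\tau}=W_\sigma\odot W_\tau
\end{gather*}
where $\odot$ is the $(\min,+)$-product.
Since work functions are Lipschitz,
induction gives $w_t(Y)=W_{r_1\ldots r_t}(C_0,Y)$.
Every $W_\sigma$ is Lipschitz in both arguments.
Its entries therefore differ by less than $\lambda=2k\Delta+1$.

For an $n\times n$ matrix $P$ over $\F[z]$,
let $P[X,Y]$ be its minor on rows $X$ and columns $Y$.
Given an integer $a$, we say that $(P,a)$ \emph{represents} $W$,
if $W(X,Y)=a+\ord P[X,Y]$ for all configurations $X,Y$.

\begin{lemma}
\label{lm-product}
Let $(P,a)$ and $(Q,b)$ represent $W$ and $W'$.
Let $G$ be a diagonal matrix with independent uniform entries $g_x\in\F$.
Then $(PGQ,a+b)$ represents $W\odot W'$,
except with probability at most $k4^n/q$.
\end{lemma}
\begin{proof}
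By the Cauchy--Binet formula,
\begin{gather*}
(PGQ)[X,Y]=\sum_Z P[X,Z]\,Q[Z,Y]\prod_{x\in Z}g_x
\end{gather*}
If $(W\odot W')(X,Y)=\infty$, then all terms are zero.
Otherwise, the least order of a product $P[X,Z]\,Q[Z,Y]$
is $(W\odot W')(X,Y)-a-b$.
The coefficient of that power of $z$ is a nonzero polynomial
of degree $k$ in the $g_x$, because distinct $Z$ give distinct monomials.
There are at most $4^n$ pairs $X,Y$.
\qed
\end{proof}

Each product may double the degree. The next lemma brings it back down.

\begin{lemma}
\label{lm-reduce}
Let $(P,a)$ represent $W$, whose entries are finite
and differ by less than $\lambda$.
Suppose that $P$ has degree less than $8\lambda$.
In $\tilde O(n^3k\lambda)$ operations, one can find
a representation of $W$ of degree less than $4\lambda$.
\end{lemma}
\begin{proof}
Put $N=8k\lambda$. Every $P[X,Y]$ is nonzero, and so has order less than $N$.
Modulo $z^N$, an entry of least order divides all other entries.
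Gaussian elimination with such pivots takes $O(n^3)$ operations modulo $z^N$,
and gives
\begin{gather*}
P\equiv U\diag(z^{e_1},\ldots,z^{e_n})\,V\pmod{z^N}
\qquad 0\le e_1\le\dots\le e_n\le N
\end{gather*}
where $U,V$ are polynomial matrices invertible over $\F[[z]]$.
Replace $P$ by the right-hand side; this changes no $\ord P[X,Y]$.
Put $e=e_1+\dots+e_k$.
For a $k$-set $I$, let $J(I)$ be its symmetric difference
with $\{1,\ldots,k\}$. By the Cauchy--Binet formula,
\begin{gather}
\label{eq-excess}
z^{-e}P[X,Y]=\sum_I z^{\gamma(I)}\,U[X,I]\,V[I,Y]\qquad
\gamma(I)=\sum_{i\in J(I)}|e_i-e_k|
\end{gather}
The matrices of $k\times k$ minors of $U$ and $V$
are also invertible over $\F[[z]]$,
and multiplying by them preserves the least order of an entry.
Hence the least order of a minor $P[X,Y]$ is exactly $e$.
By the assumption on $W$,
every expression \eqref{eq-excess} is nonzero modulo $z^\lambda$.

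Let $U',V'$ be $U,V$ reduced modulo $z^\lambda$, and put
\begin{gather*}
e'_i=\lambda+\max\bigl(-\lambda,\min(\lambda,e_i-e_k)\bigr)\qquad
P'=U'\diag(z^{e'_1},\ldots,z^{e'_n})\,V'
\end{gather*}
The degree of $P'$ is less than $4\lambda$.
With $e'=e'_1+\dots+e'_k$, the expansion of $z^{-e'}P'[X,Y]$ has exponents
$\gamma'(I)=\sum_{i\in J(I)}\min(\lambda,|e_i-e_k|)$.
For every $I$, either $\gamma'(I)=\gamma(I)$, or both are at least $\lambda$.
Thus $z^{-e'}P'[X,Y]\equiv z^{-e}P[X,Y]\pmod{z^\lambda}$,
and $(P',a+e-e')$ represents $W$.
\qed
\end{proof}

\section{The algorithms}

\subsection{WFA simulation}

We begin with general metrics. Let $0<\delta<1$.

\begin{algo}[WFA on an integer metric]
\label{alg-general}
\begin{description}
\item[Input:]
a metric with integer distances up to $\Delta$;
configuration $C_0$; up to $m$ requests, presented online.
\item[Output:]
the configurations $C_1,C_2,\ldots$ of WFA.
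With probability at least $1-\delta$, all of them are correct.
\item[Description.]
Take a field with $q\ge m(m+k)/\delta$ elements.
Build the matrix of Lemma~\ref{lm-init} with random coefficients.

On request $r$, select the least $i$ that minimises $\ord A(i,r)+d(c_i,r)$.
Perform the three steps of Lemma~\ref{lm-step} with new random coefficients.
Move server $i$ to $r$, and truncate the matrix.
If column $r$ is zero, an error has occurred,
and the remaining requests are served arbitrarily.
Only exponents between $-\Delta$ and $\Delta$ are kept between requests,
whether or not an error has occurred.
\item[Correctness.]
Fix the request sequence, and assume the event of Lemma~\ref{lm-random}(a).
We claim that after $t$ requests, the stored matrix is a state for time $t$,
with leading coefficients $\kappa_tL_t(X)$ for some $\kappa_t\ne0$.
For $t=0$, this is Lemma~\ref{lm-init}.
If the claim holds for $t-1$, then $\ell_A(C_t)\ne0$.
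By Lemma~\ref{lm-step}, the correct server is selected,
and \eqref{eq-lead} gives the claim for $t$ before truncation.
By Lemma~\ref{lm-trunc}, it also holds afterwards.

Now let an adversary choose each request after seeing the earlier moves.
Fix its own random choices, and consider the sequence it produces against WFA.
Until the first wrong move, it produces the same sequence against our algorithm.
The error bound for that fixed sequence therefore applies.
\item[Cost analysis.]
The matrix occupies $O(kn\Delta)$ field elements,
each of $O(\log(km/\delta))$ bits.
After the three steps, every entry is a fraction with denominator $p$,
whose numerator has exponents between $-2\Delta$ and $3\Delta$.
All numerators are found by $O(kn)$ polynomial multiplications.
To expand the fractions up to $z^\Delta$, we need $O(\Delta)$ terms of $p^{-1}$,
and one more multiplication per entry.
A request thus takes $\tilde O(kn\Delta)$ field operations in the worst case.
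\end{description}
\end{algo}

The bound $m$ on the number of requests can be dropped
by using Lemma~\ref{lm-random}(b).
For a suitable chain of fields, take
$\mathrm{GF}(2)[y]/(y^{2\cdot3^j}+y^{3^j}+1)$, $j\ge0$.
These polynomials are irreducible \cite{vanLint},
and the map $y\mapsto y^3$ embeds each field in the next.
At time $t$, we use the first field in the chain that is large enough.
The number of field operations is unchanged,
and an element has $O(k\log n+\log((t+2)/\delta))$ bits.
With probability at least $1-\delta$, the algorithm then agrees with WFA forever,
and satisfies the bound of Theorem~\ref{th-ckz} on every prefix.

On a circle, we need neither randomness nor integer distances.

\begin{algo}[WFA on a circle]
\label{alg-circle}
\begin{description}
\item[Input:]
a circle metric; configuration $C_0$; requests, presented online.
\item[Output:]
the configurations of WFA, with ties broken in favour
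of a server that comes first in one of the two directions from the request.
\item[Description.]
We maintain an $s$-table of the work function, up to an additive constant.
Lemmas~\ref{lm-plucker} and~\ref{lm-table} apply to it.
The initial table is found by solving $O(kn)$ assignment problems.

Let $r=r_t$, and $f=w_{t-1}$. If $r\in C_{t-1}$, no server moves.
Otherwise, we evaluate $f(C_{t-1}-x+r)+d(r,x)$
for the first server $x$ in each direction from $r$, and move the better one.
By Lemma~\ref{lm-near}, it stands on a tight point.

In both cases, we then advance the table until $s+1\equiv r\pmod n$.
Every set $X(s,i,j)$ with $i\ge1$ or $j=0$ now contains $r$,
so its value does not change.
The other sets are the arcs $X(s,0,j)$, $1\le j\le n-k$, which avoid $r$.
Replacing the first point of such an arc by $r$ gives $X(s,1,j)$,
and replacing the last point gives $X(s,1,j-1)$.
By Lemma~\ref{lm-near}, the new value of the arc is
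\begin{gather*}
\min\bigl(f_s(1,j)+d(r,s+j+1),\;f_s(1,j-1)+d(r,s+j+k)\bigr)
\end{gather*}
Finally, we subtract the least entry from the whole table.
\item[Cost analysis.]
A request needs at most two evaluations, and fewer than $n$ advances.
By Lemma~\ref{lm-table}, this takes $O(kn^2)$ operations
and $O(kn)$ stored numbers.
Between requests, each number is an integer combination of the distances,
lying between $0$ and $k$ times the diameter.
For rational distances given in binary,
the bit cost of a request is therefore polynomial in the size of the metric,
and independent of $t$.
\end{description}
\end{algo}

\subsection{The compressed offline problem}

We process the SLP in order, multiplying cost matrices in an implicit form
whose dimensions do not depend on the lengths of the sequences.
Tiskin \cite{Tiskin} uses this scheme for longest common subsequences,
where the implicit form is a permutation matrix.

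\begin{algo}[Offline optimum of a compressed sequence]
\label{alg-slp}
\begin{description}
\item[Input:]
a metric with integer distances up to $\Delta$;
configuration $C_0$; an SLP of length $\bar m$.
\item[Output:]
the offline optimum, correct with probability at least $1-\delta$.
\item[Description.]
Take $q\ge(2\bar m+1)k4^n/\delta$.
Let $E(x,y)=g_{x,y}z^{d(x,y)}$, with independent random coefficients.
The terms of $E[X,Y]$ correspond to the bijections from $X$ to $Y$,
and have distinct monomials of degree $k$ in these coefficients.
So $(E,0)$ represents $D$, except with probability at most $k4^n/q$.

For a single request $r$, take the diagonal matrix
with $1$ in position $r$ and $z^\lambda$ in all other positions.
With $a=-(k-1)\lambda$, it represents a matrix $R$
that is infinite off the diagonal,
with $R(Z,Z)=0$ if $r\in Z$, and $R(Z,Z)=\lambda$ otherwise.
As $\lambda>2k\Delta$, we have $W_r=D\odot R\odot D$.
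Two applications of Lemma~\ref{lm-product} give a representation of $W_r$.
For a concatenation, one application suffices.
Each application uses new random coefficients,
and each statement of the SLP ends with an application of Lemma~\ref{lm-reduce}.

Let $(P,a)$ be the final representation.
The optimum is $a+\min_Y\ord P[C_0,Y]$.
To find this minimum, we apply the elimination from Lemma~\ref{lm-reduce}
to the $k$ rows of $P$ indexed by $C_0$, and add up the $k$ exponents.
\item[Cost analysis.]
There are at most $2\bar m+1$ random steps,
so the error probability is at most $\delta$.
We use $\tilde O(\bar mn^3k^2\Delta)$ operations
on field elements of $O(n+\log(\bar m/\delta))$ bits.
The offsets $a$ need a further $O(\bar m)$ additions
of integers with $O(\bar m+\log(k\Delta))$ bits.
\end{description}
\end{algo}

On the uniform metric, $\Delta=1$.
Algorithm~\ref{alg-slp} then finds the least possible number of page faults
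on a compressed memory trace, in randomised polynomial time.

\section{Conclusions}

We have shown that WFA can be run without a table of all configurations
and without the request history.
For integer distances up to $\Delta$, a randomised simulation
takes $\tilde O(kn\Delta)$ field operations per request.
It attains ratio $k$ in polynomial time
whenever $\Delta$ is polynomial in $n$.
On a circle, $O(kn^2)$ deterministic operations suffice for any distances.
A two-sided version of the representation
solves the offline problem on compressed sequences.

Two questions remain for general metrics.
The first is whether the dependence on $\Delta$ can be made polylogarithmic.
Our matrix entries would then need a representation
much shorter than a list of their terms.
The second is whether Algorithm~\ref{alg-general} can be derandomised.
Lemma~\ref{lm-plucker} answers both questions on the circle,
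and an analogue for trees would be a natural next step.

\end{document}
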